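\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\title[3D Fractional Primitive Equations]{Regularity for the 3D primitive equations with subcritical horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\dd{\,\mathrm d}
\def\ddt{\frac{\mathrm d}{\mathrm dt}}
\def\pa{\partial}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\cL{\mathcal L}
\def\cB{\mathcal B}
\def\cK{\mathcal K}
\def\cF{\mathcal F}
\def\cN{\mathcal N}
\def\bW{\mathbf W}
\def\bv{\mathbf v}
\def\HH{\mathsf H}
\def\sm{\mathsf m}
\def\so{\mathsf o}
\DeclareMathOperator{\dv}{div}
\newcommand{\ov}[1]{\overline{#1}}
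\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We develop a regularity theory for the three-dimensional primitive equations with horizontal dissipation of order $1<\alpha<2$ and no vertical dissipation. Vortex stretching destroys the maximum principle on which the two-dimensional theory rests. Nevertheless, we prove that the lifespan is bounded below by the amplitude of the velocity alone, however large the vertical shear is, and that a Prodi--Serrin criterion holds with two-dimensional scaling. For $\alpha>4/3$, regularity is decided by the vertically integrated kinetic energy: a singularity must concentrate energy $c\ell^{4-2\alpha}$ in water columns of radius $\ell\to0$. Without rotation, it follows that all smooth data in an arbitrarily large ball of $L^6$ are global once $\alpha$ is close enough to $2$.

The key ingredients are weighted energy estimates in which the vertical variable is doubled, and a maximum principle obtained by absorbing the pressure into a family of Burgers flows.
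\end{abstract}
\maketitle

\section{Introduction}
The primitive equations are the hydrostatic model for large-scale motions of the ocean and the atmosphere. We consider them with fractional horizontal dissipation:
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\pa_tv+v\cdot\nabla v+w\pa_zv+fv^\perp+\nabla p+\La^\alpha v=0,\\
&\dv v+\pa_zw=0,\qquad \pa_zp=0,\qquad w|_{z=0,1}=0,
\end{aligned}\right.
\end{equation}
on $\Omega\triangleq\T^d\times[0,1]$, where $\T=\R/2\pi\mathbb Z$. Here $v\in\R^2$ and $w$ are the horizontal and vertical velocities, $f\in\R$ is the Coriolis parameter, and $v^\perp=(-v_2,v_1)$. The operators $\nabla$, $\dv$ and $\La=(-\Delta)^{1/2}$ act only in the horizontal variable $x$. The viscosity has been scaled to one, and the temperature is omitted. The three-dimensional problem is $d=2$. We also allow $d=1$, which describes flows independent of $x_2$; then $\nabla=(\pa_1,0)$.

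A bar denotes the vertical average. We take data in
\[
\HH\triangleq\Big\{v\in C^\infty(\Omega;\R^2):\ \dv\bar v=0,\ \int_\Omega v=0\Big\},
\]
and denote the vertical shear and the column energy by
\[
\omega\triangleq\pa_zv,\qquad e\triangleq\ov{|v|^2}=\int_0^1|v|^2\dd z .
\]

Without horizontal dissipation, the system is ill-posed in Sobolev spaces \cite{Ren,HN}, and inviscid solutions can blow up \cite{CINT,Wong}. With full viscosity, Cao and Titi \cite{CT} proved global well-posedness in three dimensions, starting from an $L^6$ bound for the velocity; see also \cite{Kob,KZ}, and \cite{GGHHK} for bounded data. Cao, Li, and Titi \cite{CLT1,CLT2} showed that the horizontal Laplacian alone suffices.

Below the Laplacian, the global theory has been two-dimensional. For $d=1$, $f=0$ and $v_2=0$, Abdo, Lin, and Tan \cite{ALT} found that $\alpha=1$ is the threshold for local well-posedness, and proved global well-posedness for $\alpha\ge6/5$. Tan and Ye \cite{TY} lowered this exponent, and Lin and Tan \cite{LT} reached every $\alpha>1$. All three works rely on the maximum principle for $\omega$. As noted in \cite{ALT}, it fails in three dimensions because of vortex stretching. It also fails for $d=1$ in the presence of rotation. A local theory with fractional dissipation and transport noise is given in \cite{HLL}.

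The argument of Cao, Li, and Titi does not fill this gap. It controls the stretching by moving a full horizontal derivative from $v$ onto $\omega$, and it controls the pressure by a similar integration by parts. When $\alpha<2$, the dissipation pays for less than one derivative. Moreover, \eqref{eq:main} is invariant under
\begin{equation}\label{eq:scaling}
v_\ell=\ell^{\alpha-1}v(\ell x,z,\ell^\alpha t),\qquad p_\ell=\ell^{2\alpha-2}p(\ell x,\ell^\alpha t),\qquad f_\ell=\ell^\alpha f,
\end{equation}
so the energy is supercritical for $d=2$ and $\alpha<2$. There are thus two possible sources of singularities: growth of vertical gradients, which nothing damps, and horizontal concentration. This raises the question:
\begin{quote}
\emph{Can the vertical structure of a three-dimensional flow produce a singularity that is not already visible as a horizontal concentration of velocity or energy?}
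\end{quote}

We show that it cannot. Let $T^*$ be the maximal existence time of the smooth solution with data $v_0\in\HH$, and set $\kappa\triangleq\alpha/(\alpha-1)$. Call $(r,s)$ \emph{admissible} if
\[
\frac dr+\frac\alpha s=\alpha-1,\qquad \frac d{\alpha-1}<r\le\infty .
\]
Our first result covers the whole subcritical range.

\begin{theorem}\label{thm:velocity}
Let $1<\alpha<2$. There is $c>0$, depending only on $\alpha$, such that
\begin{equation}\label{eq:lifespan}
T^*\ge c\min\big\{\|v_0\|_{L^\infty}^{-\kappa},\,|f|^{-1}\big\}.
\end{equation}
If $T^*<\infty$, then
\begin{enumerate}
\item[(i)] $v\notin L^s(0,T^*;L^r_xL^\infty_z)$ for every admissible $(r,s)$;
\item[(ii)] $p\notin L^\infty(0,T^*;B^\sigma_{\infty,\infty}(\T^d))$ for every $\sigma>2-\frac{3\alpha}2$.
\end{enumerate}
\end{theorem}

No derivative of $v_0$ enters \eqref{eq:lifespan}. By (ii), a $C^{1/2}$ bound on the pressure always prevents blow-up, and an $L^\infty$ bound does so when $\alpha>4/3$. In that range, the only vertical information needed is the column energy.

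\begin{theorem}\label{thm:energy}
Let $4/3<\alpha<2$ and $T^*<\infty$.
\begin{enumerate}
\item[(i)] $v\notin L^s(0,T^*;L^r_xL^2_z)$ for every admissible $(r,s)$.
\item[(ii)] If $d=2$, there are $t_n\to T^*$, $\ell_n\to0$ and $x_n\in\T^2$ such that
\[
\int_{B(x_n,\ell_n)}e(x,t_n)\dd x\ge c\,\ell_n^{4-2\alpha},
\]
where $c>0$ depends only on $\alpha$.
\item[(iii)] If $d=2$ and $\alpha>3/2$, then $p$ is not bounded below on $\T^2\times[0,T^*)$.
\end{enumerate}
\end{theorem}

Estimate \eqref{eq:lifespan} and the statements (i) are counterparts of the theorems of Leray, Prodi, and Serrin \cite{Ler,Pro,Ser} for the Navier--Stokes equations. Theorem~\ref{thm:energy}(iii) is a counterpart of \cite{SS}. The difference is that the vertical direction carries no dissipation and yet does not enter the scaling. These criteria yield global solutions.

\begin{theorem}\label{thm:global}
The solution with data $v_0\in\HH$ is global in each of the following cases.
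\begin{enumerate}
\item[(i)] $d=2$, $f=0$, $4/3<\alpha<2$, and $\|v_0\|_{L^6}\le R_\alpha$. Here $R_\alpha>0$ depends only on $\alpha$, and $R_\alpha\to\infty$ as $\alpha\to2$.
\item[(ii)] $f=0$, $1<\alpha<2$, and $\|v_0\|_{L^\infty}\le c_\alpha$, where $c_\alpha>0$ depends only on $\alpha$.
\item[(iii)] $d=1$ and $3/2\le\alpha<2$, with $f$ and $v_0$ arbitrary.
\end{enumerate}
\end{theorem}

Part (i) extends large-data global regularity in three dimensions below the Laplacian. Results of this form are known for the supercritical SQG and hyperdissipative Navier--Stokes equations \cite{CZV,CH}, with data bounded in Sobolev norms of positive order. Here the data are bounded only in $L^6$, so their amplitude and all their gradients may be arbitrarily large.

We do not decide whether \emph{every} smooth solution is global when $d=2$ and $1<\alpha<2$. Nor do we know whether the exponent $4/3$ in Theorem~\ref{thm:energy} can be lowered.

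Our first main estimate replaces the vorticity maximum principle.

\begin{theorem}\label{thm:shear}
Let $1<\alpha<2$ and let $q\ge4$ be even. If a smooth solution satisfies $|v|\le M$ on $\Omega\times[0,T]$, then
\[
\|\omega(t)\|_{L^q}\le2\|\omega_0\|_{L^q}\exp\big(C_{q,\alpha}(M^\kappa+|f|)\,t\big),\qquad 0\le t\le T.
\]
\end{theorem}

To prove it, we multiply $|\omega|^q$ by a weight containing $|v|^2$. The dissipation of the weight gives a new coercive term, which controls the stretching. This device is classical for quasilinear parabolic equations \cite{LSU}. Here it introduces the pressure, which depends on the velocity at all heights, so we add $e$ to the weight. The resulting functional depends on two vertical variables, and each nonlinear term costs one half of a horizontal derivative on each of two factors, as in the two-dimensional estimate of \cite{LT}. The same doubling propagates every $L^q$ norm of $v$ with a coefficient that depends only on $e$.

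The passage from $L^q$ to $L^\infty$ requires a different idea, since there is no vertical smoothing and $\nabla p$ is not under pointwise control. We solve the Burgers equation forced by $-\nabla p$ for every constant initial velocity $\xi$, and use $\xi$ in place of $v$ as the unknown. This removes the pressure exactly, and the remaining errors are absorbed by the dissipation. The construction is in the spirit of Zvonkin's transformation \cite{Zvo} and of the complete integrals of Hamilton--Jacobi theory.

Section~\ref{sec:prelim} contains the basic identities and the local theory. The weighted energy estimates are proved in Section~\ref{sec:energy}, and the maximum principle in Section~\ref{sec:max}. Section~\ref{sec:apriori} combines them to prove Theorems~\ref{thm:velocity}--\ref{thm:global}.

\subsection*{Notations}
We write $\delta_hg(x)=g(x+h)-g(x)$ for horizontal increments and $\mean g$ for the horizontal mean. The pressure has zero mean. The norm $\|\cdot\|$ is the $L^2$ norm, also for functions of $x$ with values in a Hilbert space. The relations $a\lesssim b$ and $a\simeq b$ mean $a\le Cb$ and $a\lesssim b\lesssim a$. Throughout, $1<\alpha<2$.

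\section{Preliminaries}\label{sec:prelim}
\subsection{A priori identities}
Recall that $\La^\alpha g=-\,\mathrm{p.v.}\int_{\R^d}\delta_hg\,K(h)\dd h$, where $K(h)=c_{d,\alpha}|h|^{-d-\alpha}$. Set
\[
\cL=\pa_t+v\cdot\nabla+w\pa_z+\La^\alpha,\qquad
\Gamma(g_1,g_2)=\int_{\R^d}\delta_hg_1\cdot\delta_hg_2\,K\dd h,\qquad \Gamma(g)=\Gamma(g,g).
\]
The operator $\cL$ obeys the maximum principle. Moreover, $\int_\Omega\cL g=\ddt\int_\Omega g$ and $\int\Gamma(g)=2\|\La^{\alpha/2}g\|^2$. As in \cite{CC}, expanding the increments gives, for even $k\ge2$,
\begin{equation}\label{eq:rules}
\cL(g_1g_2)=g_1\cL g_2+g_2\cL g_1-\Gamma(g_1,g_2),\qquad
\cL|g|^k=k|g|^{k-2}g\cdot\cL g-\Gamma_k(g),
\end{equation}
where $\Gamma_k(g)=\int(\delta_h|g|^k-k|g|^{k-2}g\cdot\delta_hg)K\dd h$ and $\Gamma_2=\Gamma$. Put $\Theta_k(a)=|a|^{k/2-1}a$ for a vector $a$. The elementary relations
\begin{equation}\label{eq:Theta}
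|\Theta_k(b)-\Theta_k(a)|^2\simeq(|a|+|b|)^{k-2}|b-a|^2\simeq|b|^k-|a|^k-k|a|^{k-2}a\cdot(b-a)
\end{equation}
show that $\Gamma_k(g)\simeq\Gamma(\Theta_k(g))$, with constants depending only on $k$.

Write $\bar v=(\nabla\psi)^\perp$ with $\mean\psi=0$. Averaging \eqref{eq:main} in $z$ gives $p=P+f\psi$, and hence
\begin{equation}\label{eq:v}
\cL v=-\nabla P+F,\qquad P=(-\Delta)^{-1}\pa_i\pa_j\,\ov{v_iv_j},\qquad F=-f(v-\bar v)^\perp .
\end{equation}
The shear satisfies
\begin{equation}\label{eq:omega}
\cL\omega=\omega\dv v-\omega\cdot\nabla v-f\omega^\perp .
\end{equation}
For even $k$, define the vertical moments $e_k=\ov{|v|^k}$ and $J_k=\ov{|v|^kv}$, so that $e_2=e$ and $J_0=\bar v$. Averaging the second identity in \eqref{eq:rules} removes the vertical transport:
\begin{equation}\label{eq:moments}
(\pa_t+\La^\alpha)e_k=-\ov{\Gamma_k(v)}-\dv J_k-kJ_{k-2}\cdot\nabla P+k\,\ov{|v|^{k-2}v\cdot F},\qquad k\ge2.
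\end{equation}
The last term is $O(|f|e_k)$, and it vanishes for $k=2$. In particular,
\begin{equation}\label{eq:energy}
\|v(t)\|^2+2\int_0^tD(\tau)\dd\tau=\|v_0\|^2,\qquad D\triangleq\|\La^{\alpha/2}v\|^2 .
\end{equation}

\subsection{Littlewood--Paley decomposition and the heat kernel}
Let $\{\Delta_j\}_{j\in\mathbb Z}$ be the homogeneous dyadic blocks in $x$, and let $\widetilde\Delta_j$ be enlarged blocks with $\widetilde\Delta_j\Delta_j=\Delta_j$. For $g$ with zero mean, $\|g\|_{B^\sigma_{\infty,\infty}}=\sup_j2^{j\sigma}\|\Delta_jg\|_{L^\infty}$. Suppose the symbol of $T$ is smooth away from the origin and homogeneous of degree $m$. The kernel of $T\Delta_j$ is a Schwartz function with zero integral, so
\begin{equation}\label{eq:blocks}
|T\Delta_jg(x)|\lesssim2^{jm}\int_{\R^d}\phi_j(h)|\delta_hg(x)|\dd h,\qquad \phi_j(h)=2^{jd}(1+2^j|h|)^{-d-2}.
\end{equation}
The same holds for $\widetilde\Delta_j$.

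Let $G_t$ be the kernel of $\exp(-t\La^\alpha)$ on $\R^d$. It is a probability density, and by \cite{BJ},
\begin{equation}\label{eq:heat}
G_t(x)\simeq t\,(t^{1/\alpha}+|x|)^{-d-\alpha},\qquad |\nabla G_t|\lesssim t^{-1/\alpha}G_t .
\end{equation}
We also use the standard bound
\begin{equation}\label{eq:heatblock}
\|\widetilde\Delta_jG_t\|_{L^1}+2^{-j}\|\widetilde\Delta_j\nabla G_t\|_{L^1}\lesssim(1+2^{j\alpha}t)^{-2}.
\end{equation}

\subsection{Smooth solutions and the regularity criterion}
\begin{lemma}\label{lem:local}
Each $v_0\in\HH$ generates a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$ and $\frac{d+\alpha}{\alpha-1}<q<\infty$, then $\|v\|_{L^\infty}+\|\omega\|_{L^q}$ is unbounded on $[0,T^*)$.
\end{lemma}
\begin{proof}
Write $N=v\cdot\nabla v+w\omega+fv^\perp$. Then $\nabla p=-\mathbb Q\bar N$ with $\mathbb Q=\nabla\Delta^{-1}\dv$. Let $X_n=1+\|v\|_{C^n}$, and let $\Sigma_n$ be the sum of $X_aX_b$ over $a,b\ge1$ with $a+b=n+2$. Since $w=-\int_0^z\dv v$, Leibniz's rule gives
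\[
\|N\|_{C^n}+\sum_{1\le k\le n+1}\|\cL\pa_z^kv\|_{L^\infty}\lesssim\Sigma_n .
\]
On bounded time intervals, $\exp(-t\La^\alpha)$ and $\exp(-t\La^\alpha)\mathbb Q$ map $L^\infty_x$ to $W^{1,\infty}_x$ with norm $O(t^{-1/\alpha})$. Duhamel's formula therefore controls $v$ and each derivative of order at most $n+1$ that contains a horizontal derivative. The maximum principle controls the purely vertical derivatives. Thus
\begin{equation}\label{eq:Cn}
X_{n+1}(t)\lesssim X_{n+1}(0)+\int_0^t(t-\tau)^{-1/\alpha}\,\Sigma_n(\tau)\dd\tau .
\end{equation}
For $n=0$ this bounds $X_1$ on a time interval depending only on $X_1(0)$. For $n\ge1$ it is linear in $X_{n+1}$, so all $X_n$ remain bounded as long as $X_1$ does.

For existence, start from $v^0=v_0$ and solve the linear transport--diffusion equations
\[
(\pa_t+v^k\cdot\nabla+w^k\pa_z+\La^\alpha)v^{k+1}=\mathbb Q\ov{N^k}-f(v^k)^\perp,\qquad w^k=-\int_0^z\dv\big(v^k-\ov{v^k}\big),
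\]
with data $v_0$, where $N^k$ is formed from $(v^k,w^k)$. The drift is tangent to the walls. The proof of \eqref{eq:Cn} bounds the iterates in every $C^n$ on a common interval. Applied to differences, with the help of the $C^2$ bound, it gives convergence in $C^1$ and uniqueness. In the limit $(\pa_t+\La^\alpha)\dv\bar v=0$, so $\dv\bar v=0$ and \eqref{eq:main} holds.

Now suppose that $T^*<\infty$ and that $\|v\|_{L^\infty}+\|\omega\|_{L^q}$ is bounded. Fix $T<T^*$ and let $X=1+\sup_{t\le T}\|\nabla v\|_{L^\infty}$. Then $\|N-\mathbb Q\bar N\|_{L^q}\lesssim X$, and \eqref{eq:heatblock} gives $\|\Delta_jv\|_{L^q}\lesssim2^{-j\alpha}X$ for $j\ge0$. Bernstein's inequality in $x$ and interpolation in $z$ yield
\[
\|\Delta_jv\|_{L^\infty}\lesssim2^{jd/q}\|\Delta_jv\|_{L^q}^{1-1/q}\big(\|v\|_{L^q}+\|\omega\|_{L^q}\big)^{1/q}\lesssim2^{j(\frac{d+\alpha}q-\alpha)}X^{1-1/q}.
\]
Multiplying by $2^j$ and summing gives $X\lesssim X^{1-1/q}$, uniformly in $T$. So $\nabla v$ is bounded, and then so is $\omega$, by \eqref{eq:omega}. Hence $X_1$ is bounded and the solution extends, a contradiction.
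\end{proof}

\section{The weighted energy estimates}\label{sec:energy}
\subsection{The trilinear estimate}
Let $b\ge0$ be a function on $\T^d$, and let $\bW$ be a function on $\T^d$ with values in a Hilbert space. For $\lambda\ge0$, define
\[
I_\lambda(b,\bW)=\int_{\T^d}\int_{\R^d}b(x)\,\frac{|\delta_h\bW(x)|^2}{|h|^{d+1}(1+\lambda|h|)^{1/2}}\dd h\dd x .
\]

\begin{lemma}\label{lem:tri}
Let the symbol of $T$ be smooth away from the origin and homogeneous of degree one, and put $T_{>\lambda}=\sum_{2^j>\lambda}T\Delta_j$. Suppose that, for all $x,h,h'$,
\begin{equation}\label{eq:trihyp}
\int_0^1|\delta_hg_1||\delta_{h'}g_2|\dd z\lesssim\big(b(x)+b(x+h)+b(x+h')\big)\big(|\delta_h\bW|^2+|\delta_{h'}\bW|^2\big).
\end{equation}
Then $\big|\int_\Omega g_1\,T_{>\lambda}g_2\big|\lesssim I_\lambda(b,\bW)$.
\end{lemma}
\begin{proof}
By \eqref{eq:blocks},
\[
\Big|\int_\Omega g_1T\Delta_jg_2\Big|=\Big|\int_\Omega\widetilde\Delta_jg_1\,T\Delta_jg_2\Big|\lesssim2^j\iint\phi_j(h)\phi_j(h')\int_\Omega|\delta_hg_1||\delta_{h'}g_2|\,\dd h\dd h'.
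\]
By the triangle inequality, the right side of \eqref{eq:trihyp} is bounded by a multiple of the sum of $b(y)|\bW(y')-\bW(y)|^2$ over $y,y'\in\{x,x+h,x+h'\}$. Translate $y$ to $x$ in each term. Since $\phi_j*\phi_j\lesssim\phi_j$, the last display is at most $C2^j\iint b\,|\delta_h\bW|^2\phi_j(h)\dd h\dd x$. Finally, $\sum_{2^j>\lambda}2^j\phi_j(h)\lesssim|h|^{-d-1}(1+\lambda|h|)^{-1}$.
\end{proof}

Suppose that $\int bg^2\le A\|\La^\vartheta g\|^2+B\|g\|^2$ for all scalar $g$ with zero mean. Applying this to the components of $\delta_h\bW$ and using Plancherel's theorem, we obtain
\begin{equation}\label{eq:form}
I_0(b,\bW)\lesssim A\|\La^{\frac12+\vartheta}\bW\|^2+B\|\La^{\frac12}\bW\|^2 .
\end{equation}
In particular, the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:Lr}
I_0(b,\bW)\lesssim\|b\|_{L^r}\|\La^{\frac12+\frac d{2r}}\bW\|^2,\qquad 1<r\le\infty .
\end{equation}

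In both applications we double the vertical variable and set
\[
\bv(x,z,z')=\big(v(x,z),v(x,z')\big)\in\R^4 .
\]
The Hilbert space will be $L^2(\mathrm dz\,\mathrm dz')$.

\subsection{The vertical shear}
\begin{proof}[Proof of Theorem~\ref{thm:shear}]
Let $0<\eta\le1/2$, to be chosen, and set
\[
W=\Theta_q(\omega),\qquad \Phi=\frac{|v|^2+e}{M^2},\qquad \mathcal E=\int_\Omega(1+\eta\Phi)|W|^2 .
\]
Then $\|\omega\|_{L^q}^q\le\mathcal E\le2\|\omega\|_{L^q}^q$. By \eqref{eq:rules} and \eqref{eq:v}--\eqref{eq:moments},
\begin{align*}
\cL|W|^2&=-\Gamma_q(\omega)+q\big(|W|^2\dv v-W\cdot(W\cdot\nabla v)\big),\\
M^2\cL\Phi&=-\Gamma(v)-\ov{\Gamma(v)}-2(v+\bar v)\cdot\nabla P-\dv J_2+v\cdot\nabla e+2v\cdot F .
\end{align*}
Put $\so_h=M^{-1}\big(|\delta_hv|^2+\ov{|\delta_hv|^2}\big)^{1/2}$, so that $\so_h\le3$. The product rule gives
\begin{equation}\label{eq:Edot}
\ddt\mathcal E+\int_\Omega\int_{\R^d}\Big(c|\delta_hW|^2+\eta|W|^2\so_h^2+\eta\,\delta_h\Phi\,\delta_h|W|^2\Big)K\dd h\le\cN+C|f|\mathcal E,
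\end{equation}
where $c>0$ depends only on $q$, and $\cN$ collects the terms with a horizontal derivative.

We have $|\delta_h\Phi|\lesssim\so_h$ and $\big|\delta_h|W|^2\big|\le2|W||\delta_hW|+|\delta_hW|^2$. Hence
\[
\big|\delta_h\Phi\,\delta_h|W|^2\big|\le\tfrac12|W|^2\so_h^2+C|\delta_hW|^2 .
\]
Fix $\eta$ with $C\eta\le c/2$, and let $\bW=(W,\,M^{-1}\bv\otimes W)$. Since $|\bv|\le2M$,
\[
|\delta_h\bW|^2\simeq\int_0^1\big(|\delta_hW|^2+|W|^2\so_h^2\big)\dd z,\qquad \|\bW\|^2\simeq\mathcal E .
\]
Thus the integral in \eqref{eq:Edot} is at least $c'\|\La^{\alpha/2}\bW\|^2$.

The quantity $\cN$ is a finite linear combination of terms $M\int_\Omega g_1Tg_2$, with $T$ as in Lemma~\ref{lem:tri}. In each of them $g_1=\zeta W_iW_j$, and the factors $\zeta$ and $g_2$ are among the components of
\[
1,\qquad\Phi,\qquad M^{-1}v,\qquad M^{-1}\bar v,\qquad M^{-2}\ov{v\otimes v},\qquad M^{-3}J_2 .
\]
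These functions are bounded, and their increments are $O(\so_h)$. Therefore
\[
|\delta_hg_1||\delta_{h'}g_2|\lesssim\big(|W|^2\so_h+|W||\delta_hW|+|\delta_hW|^2\big)\so_{h'}\lesssim|W|^2(\so_h^2+\so_{h'}^2)+|\delta_hW|^2 .
\]
This is \eqref{eq:trihyp} with $b=1$. Lemma~\ref{lem:tri}, interpolation, and Young's inequality give
\[
|\cN|\le CM\|\La^{1/2}\bW\|^2\le c'\|\La^{\alpha/2}\bW\|^2+CM^\kappa\mathcal E .
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{The velocity moments}
The next estimate requires no bound on $v$.

\begin{proposition}\label{prop:moments}
Let $q\ge6$ be even and let $\bW=\Theta_q(\bv)$. There are $\eta,c,C>0$, depending on $q$ but not on $\alpha$, such that
\[
\cF=\int_{\T^d}\big(e_q+\eta\,e\,e_{q-2}\big)\dd x\simeq\|v\|_{L^q}^q\simeq\|\bW\|^2
\]
satisfies
\begin{equation}\label{eq:Fdot}
\ddt\cF+c\|\La^{\alpha/2}\bW\|^2\le\cN+C|f|\cF,\qquad |\cN|\le CI_0(e^{1/2},\bW).
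\end{equation}
\end{proposition}
\begin{proof}
The equivalence of the norms follows from $e\,e_{q-2}\le e_q$. We use \eqref{eq:moments} for $k=2,q-2,q$ and discard the nonpositive term $-\eta\int e\,\ov{\Gamma_{q-2}(v)}$. This gives
\begin{equation}\label{eq:F1}
\ddt\cF+\int_{\T^d}\Big(\ov{\Gamma_q(v)}+\eta\,e_{q-2}\ov{\Gamma(v)}+\eta\,\Gamma(e,e_{q-2})\Big)\le\cN+C|f|\cF,
\end{equation}
where
\[
\cN=\int_{\T^d}\Big(-\big(qJ_{q-2}+2\eta\,e_{q-2}\bar v+(q-2)\eta\,eJ_{q-4}\big)\cdot\nabla P+\eta J_{q-2}\cdot\nabla e-\eta\,e_{q-2}\dv J_2\Big).
\]
So $\cN$ is a combination of terms $\int g_1Tg_2$ of two types:
\begin{itemize}
\item[(A)] $g_1$ is the $(z,z')$ average of a homogeneous polynomial of degree $q-1$ in $\bv$, and $g_2=\ov{v_iv_j}$;
\item[(B)] $g_1=e_{q-2}$, and $g_2$ is a component of $J_2$.
\end{itemize}

Fix $x,h,h'$, and define
\[
\sm(z)=|v(x,z)|+|v(x+h,z)|+|v(x+h',z)|,\qquad \so(z)=|\delta_hv|+|\delta_{h'}v|,\qquad m_k=\ov{\sm^k}.
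\]
Put also $\mathsf D=|\delta_h\bW|^2+|\delta_{h'}\bW|^2$. Apply \eqref{eq:Theta} to the three values of $\bv$, comparing each with the one of largest modulus. After integration in $(z,z')$ we obtain
\begin{equation}\label{eq:three}
\mathsf D\simeq\iint\big(\sm(z)+\sm(z')\big)^{q-2}\big(\so(z)+\so(z')\big)^2\dd z\dd z'\simeq\ov{\sm^{q-2}\so^2}+m_{q-2}\,\ov{\so^2}.
\end{equation}

We first treat the dissipation, taking $h'=0$. By \eqref{eq:Theta} and the symmetry between $x$ and $x+h$, the first two terms of the integral in \eqref{eq:F1} are at least
\[
c\iint\big(\ov{\sm^{q-2}\so^2}+\eta\,m_{q-2}\ov{\so^2}\big)K\dd h\dd x .
\]
For the third term, the Cauchy--Schwarz inequality and $m_2m_{q-4}\le m_{q-2}$ give
\[
|\delta_he||\delta_he_{q-2}|\lesssim\big(m_2\ov{\so^2}\big)^{\frac12}\big(m_{q-4}\ov{\sm^{q-2}\so^2}\big)^{\frac12}\le\big(m_{q-2}\ov{\so^2}\big)^{\frac12}\big(\ov{\sm^{q-2}\so^2}\big)^{\frac12}.
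\]
It is therefore absorbed when $\eta$ is small. By \eqref{eq:three}, what remains controls $\|\La^{\alpha/2}\bW\|^2$.

Now let $h'$ be arbitrary. The mean value theorem, Cauchy--Schwarz, and \eqref{eq:three} give
\begin{equation}\label{eq:AB}
\begin{aligned}
&\text{(A)}\quad|\delta_hg_1|\lesssim(m_{q-2}\mathsf D)^{1/2},\qquad &&|\delta_{h'}g_2|\lesssim\big(m_2\ov{\so^2}\big)^{1/2},\\
&\text{(B)}\quad|\delta_hg_1|\lesssim(m_{q-4}\mathsf D)^{1/2},\qquad &&|\delta_{h'}g_2|\lesssim\big(m_4\ov{\so^2}\big)^{1/2}.
\end{aligned}
\end{equation}
The function $k\mapsto m_k$ is log-convex and $q\ge6$, so $m_4m_{q-4}\le m_2m_{q-2}$. In both cases, therefore,
\[
|\delta_hg_1||\delta_{h'}g_2|\lesssim m_2^{1/2}\big(m_{q-2}\ov{\so^2}\big)^{1/2}\mathsf D^{1/2}\lesssim m_2^{1/2}\,\mathsf D .
\]
This is \eqref{eq:trihyp} with $b=e^{1/2}$, and Lemma~\ref{lem:tri} proves \eqref{eq:Fdot}. The kernel $K$ entered only through pointwise inequalities between increments, so no constant depends on $\alpha$.
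\end{proof}

\section{The hydrostatic maximum principle}\label{sec:max}
We will rescale by \eqref{eq:scaling}, which changes the period. Accordingly, in this section $v$ is a smooth solution with an arbitrary horizontal period on a time interval $[0,t_1]$, where $t_1\le1$. No constant depends on the period or on $t_1$. We write the equation as
\begin{equation}\label{eq:pi}
\cL v=-\nabla\pi+F,\qquad |F|\le2|f|\|v\|_{L^\infty},
\end{equation}
where $(\pi,F)$ is either $(p,-fv^\perp)$ or the pair in \eqref{eq:v}.

\subsection{A family of Burgers flows}
Fix exponents
\[
1-\tfrac\alpha2<\gamma<\min\{2-\alpha,\tfrac\alpha2\},\qquad \beta=\gamma+\alpha-1\in(\tfrac\alpha2,1).
\]
For functions $g(x,t)$, let $\|\cdot\|_Y$ be either the supremum norm or the Kato-type norm
\[
\|g\|_{\cK}=\sup_{x,t}\Big(\int_0^tG_{t-\tau}*|g(\tau)|^2(x)\dd\tau\Big)^{1/2}\le\|g\|_{L^\infty}.
\]
Both norms are monotone in $|g|$. Neither increases under a translation in $x$ or a delay in time, with extension by zero. Define
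\[
[g]_\vartheta=\sup_{h\ne0}|h|^{-\vartheta}\|\delta_hg\|_Y,\qquad \|g\|_{\mathcal A}=\|g\|_{L^\infty}+[g]_\gamma .
\]
Then $\mathcal A$ is a Banach algebra. For $0<\vartheta<1$, the usual argument gives $[g]_\vartheta\simeq\sup_j2^{j\vartheta}\|\Delta_jg\|_Y$, since it uses only translation invariance and Minkowski's inequality.

For $\xi\in\R^2$, set
\[
\cB_\xi g(x,t)=\int_0^t\big(\nabla G_\tau*g(t-\tau)\big)(x-\tau\xi)\dd\tau .
\]
It solves $(\pa_t+\xi\cdot\nabla+\La^\alpha)\cB_\xi g=\nabla g$ with zero initial data. By \eqref{eq:heatblock} and Minkowski's inequality,
\begin{equation}\label{eq:Bblock}
\|\Delta_j\cB_\xi g\|_Y\lesssim\min\{2^j,2^{j(1-\alpha)}\}\|\Delta_jg\|_Y
\end{equation}
for both norms, uniformly in $\xi$. Together with \eqref{eq:heat}, this gives
\begin{equation}\label{eq:B}
\|\cB_\xi g\|_{\mathcal A}+[\cB_\xi g]_\beta\lesssim\|g\|_{\mathcal A}.
\end{equation}

\begin{lemma}\label{lem:burgers}
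There is $\eps_0>0$ with the following property. If $\sup_\xi\|\cB_\xi\pi\|_{\mathcal A}\le\eps\le\eps_0$, then there is a smooth function $u(x,t;\xi)$ such that $U=\xi+u$ solves
\begin{equation}\label{eq:burgers}
\pa_tU+U\cdot\nabla U+\La^\alpha U=-\nabla\pi,\qquad U|_{t=0}=\xi .
\end{equation}
Uniformly in $\xi$, it satisfies
\begin{equation}\label{eq:ubounds}
\|\pa_\xi^ku\|_{L^\infty}\lesssim\eps\quad(|k|\le3),\qquad \|\delta_h\pa_\xi^ku\|_Y\lesssim\eps\min\{|h|^\beta,1\}\quad(1\le|k|\le3).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:B}, the equation $u=-\cB_\xi(\pi+\frac12|u|^2)$ has a solution with $\|u\|_{\mathcal A}\le2\eps$, obtained by contraction. Each derivative of the iterates in $(x,\xi)$ obeys a linear recursion whose leading part $g\mapsto\cB_\xi(u\cdot g)$ has norm at most $1/2$. Since $\pi$ is smooth, $u$ is therefore smooth in $(x,\xi)$, and then also in $t$ by the equation. As $u$ is a gradient, $\frac12\nabla|u|^2=u\cdot\nabla u$, which proves \eqref{eq:burgers}.

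Being a gradient, $u$ also satisfies $\pa_iu=\nabla u_i$. Differentiating \eqref{eq:burgers} in $\xi_i$ thus gives
\[
\pa_{\xi_i}u=-\cB_\xi\big(u_i+u\cdot\pa_{\xi_i}u\big).
\]
In the same way, $\pa_\xi^ku=-\cB_\xi(\mathcal P_k+u\cdot\pa_\xi^ku)$. Here $\mathcal P_k$ is a polynomial, without constant term, in the $\xi$-derivatives of $u$ of order less than $|k|$. By induction and \eqref{eq:B}, $\|\pa_\xi^ku\|_{\mathcal A}+[\pa_\xi^ku]_\beta\lesssim\eps$ for $1\le|k|\le3$. This implies \eqref{eq:ubounds}.
\end{proof}

Define
\[
Q_N(x,t)=\sup_{|\xi|\le N}\Gamma\big(\pa_\xi u(\cdot,t;\xi)\big)(x).
\]
Since $2\beta>\alpha$, the integral $\int\min\{|h|^{2\beta},1\}K\dd h$ is finite. Hence \eqref{eq:ubounds} gives
\begin{equation}\label{eq:Q}
\sup_N\|Q_N\|_{L^\infty}\lesssim\eps^2\quad\text{if }Y=L^\infty,\qquad\qquad \|Q_1^{1/2}\|_{\cK}\lesssim\eps\quad\text{if }Y=\cK .
\end{equation}
For the second bound, we first estimate $\sup_{|\xi|\le1}|\delta_h\pa_\xi u|^2$ by $C\sum_{1\le|k|\le3}\int_{|\xi|\le2}|\delta_h\pa_\xi^ku|^2\dd\xi$, using Sobolev's inequality in $\xi$.

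\subsection{The change of unknown}
After decreasing $\eps_0$, we have $|\pa_\xi u|\le1/2$. There is then a unique smooth function $V(x,z,t)$ with
\[
v(x,z,t)=U\big(x,t;V(x,z,t)\big).
\]
It satisfies $V=v$ at $t=0$, and $|V-v|\lesssim\eps$.

\begin{lemma}\label{lem:V}
For $\eps_0$ sufficiently small, the following holds. At any time when $\|V\|_{L^\infty}\le N$ and $\eps N\le\eps_0$,
\[
\cL|V|^2\le8N^2Q_N+4N|F| .
\]
\end{lemma}
\begin{proof}
Fix $(z,t)$ and write $y=x+h$, $\xi=V(x)$, $\xi'=V(y)$. At the point $x$ we have $U(x;\xi)=v$. So the chain rule and \eqref{eq:burgers} give
\[
(\pa_t+v\cdot\nabla+w\pa_z)v=-\nabla\pi-(\La^\alpha U)(x;\xi)+\pa_\xi U\,(\pa_t+v\cdot\nabla+w\pa_z)V .
\]
Moreover,
\[
\La^\alpha v(x)-(\La^\alpha U)(x;\xi)=-\,\mathrm{p.v.}\!\int\big(U(y;\xi')-U(y;\xi)\big)K\dd h .
\]
Substituting these in \eqref{eq:pi}, we find that the pressure cancels:
\[
\pa_\xi U\,\cL V=F+\int\Big(u(y;\xi')-u(y;\xi)-\pa_\xi u(x;\xi)\,\delta_hV\Big)K\dd h .
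\]
By Taylor's formula, the bracket is at most $C\eps|\delta_hV|^2+|\delta_h\pa_\xi u(x;\xi)||\delta_hV|$ in modulus. Hence
\[
|\cL V|\le2|F|+C\eps\,\Gamma(V)+2Q_N^{1/2}\Gamma(V)^{1/2}.
\]
It follows that
\[
\cL|V|^2=2V\cdot\cL V-\Gamma(V)\le4N|F|+8N^2Q_N+\big(2C\eps N-\tfrac12\big)\Gamma(V).
\]
The last term is nonpositive if $\eps_0$ is small.
\end{proof}

\subsection{Control by the pressure}
\begin{proposition}\label{prop:pressure}
Let $v$ be a smooth solution on $\T^d\times[0,1]\times[0,T)$, with $T<\infty$, and let $\pi=p$ or $\pi=P$. If $A=\sup_{t<T}\|\pi\|_{B^\sigma_{\infty,\infty}}<\infty$ for some $\sigma>2-\frac{3\alpha}2$, then $v$ is bounded.
\end{proposition}
\begin{proof}
Decreasing $\sigma$, we may assume that $\sigma=\gamma-\alpha+1$. Take $Y=L^\infty$. Let $t_0<T$, and let $M\ge\|v(t_0)\|_{L^\infty}$ be large. Move $t_0$ to zero and rescale by \eqref{eq:scaling}. The new pressure satisfies $\|\Delta_j\pi\|_{L^\infty}\lesssim A\ell^\beta2^{-j\sigma}$, because $2\alpha-2+\sigma=\beta$. By \eqref{eq:Bblock},
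\[
\|\Delta_j\cB_\xi\pi\|_{L^\infty}\lesssim A\ell^\beta\min\{2^{j(\alpha-\gamma)},2^{-j\gamma}\}.
\]
So Lemma~\ref{lem:burgers} applies with $\eps=C(1+A)\ell^\beta$, provided this number is small.

Put $\widetilde M=\ell^{\alpha-1}M$, and choose $\ell=\ell(M)$ so that $2\eps\widetilde M=\eps_0$. For large $M$, both $\ell$ and $\eps$ are small, and $\widetilde M\ge1$. As long as $|V|\le2\widetilde M$, Lemma~\ref{lem:V} and \eqref{eq:Q} give
\[
\cL|V|^2\le C(\eps^2+\ell^\alpha|f|)\widetilde M^2\le C'\ell^\alpha\widetilde M^2 .
\]
Here we used $2\beta>\alpha$, and $C'$ depends only on $\sigma$, $\alpha$, $A$ and $f$. By the maximum principle and continuity, $|V|\le(1+C'\ell^\alpha)\widetilde M<2\widetilde M$ up to rescaled time one. Also
\[
|v-V|\lesssim\eps=2\eps^2\widetilde M/\eps_0\lesssim\ell^\alpha\widetilde M .
\]
In the original variables, this says that
\[
\|v(t)\|_{L^\infty}\le(1+C''\ell^\alpha)M\qquad\text{for }t_0\le t\le t_0+\ell^\alpha,\quad t<T.
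\]
Start from $t_0=0$ and a large $M_0$, and iterate with $\ell_n=\ell(M_n)$, $t_{n+1}=t_n+\ell_n^\alpha$, and $M_{n+1}=(1+C''\ell_n^\alpha)M_n$. Then $M_n\le M_0\exp(C''t_n)$. So $\ell_n$ is bounded below while $t_n<T$, and finitely many steps cover $[0,T)$.
\end{proof}

\subsection{Control by the amplitude}
When $\alpha$ is close to one, a bound on $v$ alone does not put the pressure in the class of Proposition~\ref{prop:pressure}. The missing regularity comes from the dissipation, measured in $\cK$.

\begin{proposition}\label{prop:amplitude}
There are $\mu_0,C_0>0$, depending only on $\alpha$, with the following property. Suppose that $|v|\le\mu\le\mu_0$ on $[0,t_1]$ and that $|f|\le\mu^2$. Put $v^*(x)=\sup_z|v(x,z,0)|$. Then, for $0<t\le t_1$,
\begin{equation}\label{eq:amplitude}
\|v(t)\|_{L^\infty}\le\min\Big\{\|v^*\|_{L^\infty},\ \big\|2G_t*(v^*)^2\big\|_{L^\infty}^{1/2}\Big\}+C_0\mu^2 .
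\end{equation}
If $f=0$ and the period is $2\pi$, the restriction $t_1\le1$ can be dropped.
\end{proposition}
\begin{proof}
We take $\pi=P$ and $Y=\cK$.

\emph{Step 1: the pressure.} Since $\dv\bar v=0$ and $e\ge0$, Duhamel's formula for \eqref{eq:moments} with $k=2$ gives
\[
\int_0^tG_{t-\tau}*\ov{\Gamma(v)}\dd\tau\le\mu^2+\int_0^t\big|G_{t-\tau}*\dv(J_2+2\bar vP)\big|\dd\tau .
\]
In the last integrand we may subtract any constant from $P$. We subtract its mean over $B(x,(t-\tau)^{1/\alpha})$. Since $\|P\|_{\mathrm{BMO}}\lesssim\mu^2$, the integrand is $O(\mu^3(t-\tau)^{-1/\alpha})$ by \eqref{eq:heat}. Thus $\big\|\ov{\Gamma(v)}^{\,1/2}\big\|_{\cK}\lesssim\mu$.

Next, $\int\phi_j^2K^{-1}\dd h\lesssim2^{-j\alpha}$. So \eqref{eq:blocks} and Cauchy--Schwarz give
\[
|\Delta_jP|\lesssim\mu\int\phi_j(h)\,\ov{|\delta_hv|^2}^{\,1/2}\dd h\lesssim\mu\,2^{-j\alpha/2}\,\ov{\Gamma(v)}^{\,1/2}.
\]
Hence $\|\Delta_jP\|_{\cK}\lesssim\mu^22^{-j\alpha/2}$, and also $\|\Delta_jP\|_{L^\infty}\lesssim\mu^2$. As $\gamma<\alpha/2$, \eqref{eq:Bblock} yields $\|\cB_\xi P\|_{\mathcal A}\lesssim\mu^2$. Lemmas~\ref{lem:burgers} and~\ref{lem:V} now apply with $\eps=C\mu^2$ and $N=2\mu$. Together with \eqref{eq:Q}, they give
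\begin{equation}\label{eq:VK}
\cL|V|^2\le C\mu^2(Q_1+|f|),\qquad \|Q_1^{1/2}\|_{\cK}\lesssim\mu^2 .
\end{equation}

\emph{Step 2: duality.} Fix $t$, and let $\rho(t)$ be a smooth, strictly positive probability density on one period of the channel. Solve
\[
(-\pa_\tau-v\cdot\nabla-w\pa_z+\La^\alpha)\rho=0,\qquad 0\le\tau\le t,
\]
backward in time. Then $\rho(\tau)$ is a probability density. Its vertical average satisfies
\[
(-\pa_\tau+\La^\alpha)\bar\rho=\dv\ov{\rho v},\qquad |\ov{\rho v}|\le\mu\bar\rho .
\]
By Duhamel's formula and \eqref{eq:heat},
\[
\bar\rho(\tau)\le G_{t-\tau}*\bar\rho(t)+C\mu\int_\tau^t(\tau'-\tau)^{-1/\alpha}\,G_{\tau'-\tau}*\bar\rho(\tau')\dd\tau' .
\]
The supremum $S$ of $\bar\rho(\tau)/\big(G_{t-\tau}*\bar\rho(t)\big)$ is finite, and the semigroup property gives $S\le1+C\mu S$. Thus $S\le2$ for small $\mu_0$. Pairing \eqref{eq:VK} with $\rho$, we obtain
\begin{align*}
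\int\rho|V|^2(t)&\le\int\bar\rho(0)(v^*)^2+C\mu^2\big(\|Q_1^{1/2}\|_{\cK}^2+|f|t\big)\\
&\le\min\big\{\|v^*\|_{L^\infty}^2,\ \|2G_t*(v^*)^2\|_{L^\infty}\big\}+C\mu^4 .
\end{align*}
Since $\rho(t)$ is arbitrary and $|v-V|\lesssim\mu^2$, this proves \eqref{eq:amplitude}.

\emph{Step 3: long times.} Let $f=0$ and let the period be $2\pi$. We replace $G_\tau$ by its periodization, which satisfies
\[
|\nabla G_\tau|\lesssim\tau^{-1/\alpha}\exp(-\tau/2)\,G_\tau .
\]
This follows from \eqref{eq:heat} for $\tau\le1$, and from the Fourier series for $\tau\ge1$. The time integrals in \eqref{eq:B} and in Steps 1 and 2 are then bounded uniformly in $t_1$; in Step 1 we use $\|P\|_{L^1}\lesssim\mu^2$ when $t-\tau\ge1$. Estimate \eqref{eq:Bblock} persists because only finitely many blocks with $j<0$ occur. The inequality $\|g\|_\cK\le\|g\|_{L^\infty}$ was needed only for large $h$ in \eqref{eq:ubounds}, and that case now follows from periodicity in $h$. The rest of the proof is unchanged.
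\end{proof}

\section{Enhanced a priori bounds}\label{sec:apriori}
We return to the period $2\pi$. Lemma~\ref{lem:local} and Theorem~\ref{thm:shear} show that
\begin{equation}\label{eq:cont}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\|v(t)\|_{L^\infty}=\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:velocity}]
Fix $\mu\le\mu_0$ with $C_0\mu\le1/4$. We may assume $v_0\neq0$. Let $\ell$ be the largest number with $\ell^{\alpha-1}\|v_0\|_{L^\infty}\le\mu/2$ and $\ell^\alpha|f|\le\mu^2$. By \eqref{eq:amplitude}, the bound $|v_\ell|\le\mu$ improves to $|v_\ell|\le3\mu/4$ on any time interval $[0,t_1]\subset[0,1]$. So it holds up to time one, as long as the solution exists. By \eqref{eq:cont}, $T^*>\ell^\alpha$, which is \eqref{eq:lifespan}.

Let $T^*<\infty$. Part (ii) follows from \eqref{eq:cont} and Proposition~\ref{prop:pressure}. For (i), choose $t_n\to T^*$ such that
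\[
M_n=\|v(t_n)\|_{L^\infty}=\sup_{t\le t_n}\|v(t)\|_{L^\infty}\to\infty,
\]
and define $\ell_n$ by $\ell_n^{\alpha-1}M_n=\mu$. For $\frac12\le\theta\le1$ and large $n$, apply \eqref{eq:amplitude} to the rescaled solution that starts at time $t=t_n-\theta\ell_n^\alpha$. This gives $\|G_\theta*(v^*)^2\|_{L^\infty}\ge\mu^2/4$. Since $v^*\le\mu$, there is a ball of fixed radius on which the $L^r$ norm of $v^*$ is at least a fixed constant $c>0$. Scaling back,
\[
\|v(t)\|_{L^r_xL^\infty_z}\ge c\,\ell_n^{1-\alpha+d/r}=c\,\ell_n^{-\alpha/s}.
\]
Hence $\int_{t_n-\ell_n^\alpha}^{t_n}\|v\|_{L^r_xL^\infty_z}^s\dd t\ge c^s/2$. As $\ell_n\to0$, the integrand cannot belong to $L^1(0,T^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Since $\alpha>4/3$, we can fix an even $q\ge6$ with $2d/q<\frac{3\alpha}2-2$. If $\|v\|_{L^q}$ were bounded on $[0,T^*)$, then $P$ would be bounded in $L^{q/2}\subset B^{-2d/q}_{\infty,\infty}$. Proposition~\ref{prop:pressure} would then contradict \eqref{eq:cont}. So the functional $\cF$ of Proposition~\ref{prop:moments} is unbounded. Put $b=e^{1/2}=\|v\|_{L^2_z}$.

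(i) For admissible $(r,s)$ we have $\frac12+\frac d{2r}=\frac\alpha2(1-\frac1s)$. By \eqref{eq:Fdot}, \eqref{eq:Lr}, interpolation, and Young's inequality,
\[
\ddt\cF\le C\big(\|b\|_{L^r}^s+|f|\big)\cF .
\]
Hence $b\notin L^s(0,T^*;L^r)$.

(ii) Put $\vartheta=\frac{\alpha-1}2$. We use the Fefferman--Phong inequality \cite{Fef,SW} in the form
\[
\int_{\R^2}ag^2\le C\sup_{x,\,\ell>0}\Big(\ell^{\alpha-2}\|a\|_{L^2(B(x,\ell))}\Big)\,\|\La^\vartheta g\|_{L^2(\R^2)}^2,\qquad a\ge0 .
\]
Suppose that $\int_{B(x,\ell)}e\le\eps^2\ell^{4-2\alpha}$ for all $x$, all $\ell\le\ell_0\le1$, and all $t\in[t_0,T^*)$. Choose a smooth partition of unity $\sum\chi_i^2=1$ on $\T^2$, subordinate to balls $B_i$ of radius $\ell_0$. For $a=b\mathbf 1_{B_i}$, the supremum above is at most $\eps$. The difference-quotient formula for the seminorm gives
\[
\sum_i\|\La^\vartheta(\chi_ig)\|_{L^2(\R^2)}^2\le C\|\La^\vartheta g\|^2+C_{\ell_0}\|g\|^2,
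\]
where $C$ is independent of $\ell_0$. Therefore, by \eqref{eq:form},
\[
I_0(b,\bW)\le C\eps\|\La^{\alpha/2}\bW\|^2+C_{\ell_0}\|\La^{1/2}\bW\|^2 .
\]
If $\eps$ is small, depending only on $\alpha$, then \eqref{eq:Fdot} and interpolation give $\ddt\cF\le C_{\ell_0,f}\cF$. This is a contradiction.

(iii) Suppose that $p\ge-A$. Since $p$ has zero mean, $\|p+A\|_{L^1}\lesssim A$. For $\ell\le1$, let
\[
\varphi=\chi(x-x_0)\big(|x-x_0|^2+\ell^2\big)^{1/2},
\]
where $\chi$ is a cutoff equal to one on $B(0,1)$ and supported in $B(0,2)$. Uniformly in $\ell$,
\[
\nabla^2\varphi\ge\big(c\ell^{-1}\mathbf 1_{B(x_0,\ell)}-C\big)\mathrm{Id},\qquad \|\Delta\varphi\|_{L^{3/2}}\le C .
\]
By \eqref{eq:v}, \eqref{eq:energy}, and $\|\psi\|_{L^3}\lesssim\|v\|$,
\[
\int\ov{v\otimes v}:\nabla^2\varphi=-\int(p+A)\Delta\varphi+f\int\psi\,\Delta\varphi\le C .
\]
Thus $\int_{B(x_0,\ell)}e\le C\ell$, uniformly in $x_0$ and $t$. When $\alpha>3/2$ we have $4-2\alpha<1$, so this contradicts (ii).
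\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
For (ii), take $c_\alpha=\mu/2$, with $\mu$ as in the proof of Theorem~\ref{thm:velocity}. The last assertion of Proposition~\ref{prop:amplitude} and continuity give $|v|\le\mu$ on $[0,T^*)$. Hence $T^*=\infty$ by \eqref{eq:cont}.

For the other two parts, set $b=e^{1/2}$. Since $|\delta_hb|\le\|\delta_hv\|_{L^2_z}$, we have
\[
\|b\|\le\|v_0\|,\qquad \|\La^{\alpha/2}b\|^2\le D .
\]
When $d=1$, the Gagliardo--Nirenberg inequality gives $\|b\|_{L^\infty}^{2\alpha}\lesssim\|b\|^{2\alpha-2}(\|b\|^2+D)$. If $\alpha\ge3/2$, then $\kappa\le2\alpha$. So $b\in L^\kappa(0,T^*;L^\infty)$ whenever $T^*<\infty$, and Theorem~\ref{thm:energy}(i) proves (iii).

It remains to prove (i). Since $6>2/(\alpha-1)$ and $\|b\|_{L^6}\le\|v\|_{L^6}$, Theorem~\ref{thm:energy}(i) shows that it suffices to bound $\|v\|_{L^6}$. We use Proposition~\ref{prop:moments} with $q=6$. By \eqref{eq:Lr},
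\[
|\cN|\le C\|v\|_{L^6}\|\La^{2/3}\bW\|^2\le C\cF^{1/6}\|\La^{\alpha/2}\bW\|^2 .
\]
So $\cF$ is nonincreasing if it is initially small. This gives some $R_\alpha>0$.

Now fix $R>0$, and let $\|v_0\|_{L^6}\le R$ and $7/4\le\alpha<2$. We show that $\cF$ stays bounded if $\alpha$ is close enough to $2$, depending only on $R$. No constant below depends on $\alpha$. In each term of $\cN$, split $T=T_{>\lambda}+T_{\le\lambda}$.

For the high frequencies, put $b'=b-\mean b$. We have $b\le|b'|+CR$. Lemma~\ref{lem:tri} and \eqref{eq:Lr} bound their contribution by
\[
C\big(\|b'\|_{L^4}+R\lambda^{-1/2}\big)\|\La^{3/4}\bW\|^2 .
\]
Fix $\lambda=\lambda(R)$ so large that the part containing $R\lambda^{-1/2}$ is at most a quarter of the dissipation in \eqref{eq:Fdot}.

The operator $T_{\le\lambda}$ has a bounded kernel with zero mean. Hence
\[
\Big|\int g_1T_{\le\lambda}g_2\Big|\le C_R\|g_1-\mean{g_1}\|_{L^1}\|g_2-\mean{g_2}\|_{L^1}.
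\]
We average the bounds \eqref{eq:AB}, with $h'=h$, over $x$ and $h$ in a period. By the Cauchy--Schwarz and Poincar\'e inequalities,
\[
\|g_1-\mean{g_1}\|_{L^1}\lesssim\|v\|_{L^6}^k\|\La^{\alpha/2}\bW\|,\qquad \|g_2-\mean{g_2}\|_{L^1}\lesssim\|v\|_{L^6}^{3-k}D^{1/2},
\]
with $k=2$ for type (A) and $k=1$ for type (B). The low frequencies therefore contribute at most $C_R(D\cF)^{1/2}\|\La^{\alpha/2}\bW\|$. Interpolation and Young's inequality now give
\begin{equation}\label{eq:near2}
\ddt\cF\le C_R\big(D+\|b'\|_{L^4}^s\big)\cF,\qquad s=\frac{2\alpha}{2\alpha-3}\in(4,7].
\end{equation}

Let $\theta=\frac32(2-\alpha)$ and $\vartheta=\frac{2\alpha-3}{3\alpha-4}\in[\frac25,\frac12)$. Then
\[
\frac14=\frac{(1-\theta)(1-\vartheta)}2+\frac\theta6,\qquad s(1-\theta)\vartheta=\alpha .
\]
The H\"older and Sobolev inequalities, followed by interpolation, yield
\[
\|b'\|_{L^4}^s\lesssim\|\La^\vartheta b\|^{s(1-\theta)}\|b'\|_{L^6}^{s\theta}\lesssim\|b\|^{s(1-\theta)-2}\,D\,\cF^{s\theta/6}.
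\]
Here $s(1-\theta)>2$, and $s\theta/6\le\delta\triangleq2(2-\alpha)$. By \eqref{eq:near2}, the function $y=1+\cF$ satisfies $y'\le C_RD\,y^{1+\delta}$. Integrating and using \eqref{eq:energy}, we obtain
\[
y(t)^{-\delta}\ge y(0)^{-\delta}-C_R\delta\int_0^tD\dd\tau\ge(1+CR^6)^{-\delta}-C_R'\,\delta .
\]
The right side tends to one as $\alpha\to2$. So there is $\alpha_R<2$ such that $\cF$ is bounded whenever $\alpha_R\le\alpha<2$. Since $R$ was arbitrary, we may choose $R_\alpha\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALT} E. Abdo, Q. Lin, and C. Tan, \emph{Well-posedness and ill-posedness of the primitive equations with fractional horizontal dissipation}, arXiv:2508.12883.
\bibitem{BJ} K. Bogdan and T. Jakubowski, \emph{Estimates of heat kernel of fractional Laplacian perturbed by gradient operators}, Comm. Math. Phys. 271 (2007).
\bibitem{CINT} C. Cao, S. Ibrahim, K. Nakanishi, and E. S. Titi, \emph{Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics}, Comm. Math. Phys. 337 (2015).
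\bibitem{CLT1} C. Cao, J. Li, and E. S. Titi, \emph{Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion}, Comm. Pure Appl. Math. 69 (2016).
\bibitem{CLT2} C. Cao, J. Li, and E. S. Titi, \emph{Strong solutions to the 3D primitive equations with only horizontal dissipation: near $H^1$ initial data}, J. Funct. Anal. 272 (2017).
\bibitem{CT} C. Cao and E. S. Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. 166 (2007).
\bibitem{CH} M. Colombo and S. Haffter, \emph{Global regularity for the hyperdissipative Navier--Stokes equation below the critical order}, J. Differential Equations 275 (2021).
\bibitem{CC} A. C\'ordoba and D. C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. 249 (2004).
\bibitem{CZV} M. Coti Zelati and V. Vicol, \emph{On the global regularity for the supercritical SQG equation}, Indiana Univ. Math. J. 65 (2016).
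\bibitem{Fef} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. 9 (1983).
\bibitem{GGHHK} Y. Giga, M. Gries, M. Hieber, A. Hussein, and T. Kashiwabara, \emph{The hydrostatic Stokes semigroup and well-posedness of the primitive equations on spaces of bounded functions}, J. Funct. Anal. 279 (2020).
\bibitem{HN} D. Han-Kwan and T. T. Nguyen, \emph{Ill-posedness of the hydrostatic Euler and singular Vlasov equations}, Arch. Ration. Mech. Anal. 221 (2016).
\bibitem{HLL} R. Hu, Q. Lin, and R. Liu, \emph{On the local well-posedness of fractionally dissipated primitive equations with transport noise}, arXiv:2501.09956.
\bibitem{Kob} G. M. Kobelkov, \emph{Existence of a solution ``in the large'' for the 3D large-scale ocean dynamics equations}, C. R. Math. Acad. Sci. Paris 343 (2006).
\bibitem{KZ} I. Kukavica and M. Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity 20 (2007).
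\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{Ler} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934).
\bibitem{LT} Q. Lin and C. Tan, \emph{Global well-posedness for the 2D primitive equations with subcritical horizontal dissipation}, arXiv:2610.04840.
\bibitem{Pro} G. Prodi, \emph{Un teorema di unicit\`a per le equazioni di Navier--Stokes}, Ann. Mat. Pura Appl. 48 (1959).
\bibitem{Ren} M. Renardy, \emph{Ill-posedness of the hydrostatic Euler and Navier--Stokes equations}, Arch. Ration. Mech. Anal. 194 (2009).
\bibitem{SW} E. Sawyer and R. L. Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. 114 (1992).
\bibitem{SS} G. Seregin and V. \v Sver\'ak, \emph{Navier--Stokes equations with lower bounds on the pressure}, Arch. Ration. Mech. Anal. 163 (2002).
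\bibitem{Ser} J. Serrin, \emph{On the interior regularity of weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 9 (1962).
\bibitem{TY} C. Tan and Z. Ye, \emph{Global well-posedness of the 2D primitive equations with fractional horizontal dissipation}, arXiv:2511.02723.
\bibitem{Wong} T. K. Wong, \emph{Blowup of solutions of the hydrostatic Euler equations}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{Zvo} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR-Sb. 22 (1974).
\end{thebibliography}
\end{document}
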